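\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Sharp limit theorems, uniform in the decoherence rate, for the walk interpolating between persistent random walk and quantum walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the walk on the one-dimensional lattice which takes a persistent random walk step with probability $p$ and a quantum walk step otherwise. For every $p\in(0,1]$ and every time $t$, we show that its total variation distance from the discretized normal variance mixture with the arcsine law has the exact order $\min\{1,1/(pt)\}$. We also find the exact order of the Kolmogorov distance. For $p\le t^{-2/3}$, the walk is within Kolmogorov distance $O(t^{-1/3})$ of a telegraph process whose velocity follows the Konno distribution. These results give the limit distribution in every regime of $p=p(t)$.
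\end{abstract}

\section{Introduction}
A homogeneous discrete-time quantum walk on $\mathbb{Z}$ is specified by a unitary coin
\[ C=\begin{bmatrix}a&b\\ c&d\end{bmatrix}. \]
We assume $ab\neq0$ and write $A=|a|^2$, $B=|b|^2=1-A$ and $r=A/B$. The classical counterpart of this walk is the persistent random walk which keeps its direction with probability $A$. Yoshino, Shiratori, Yamagami, Horisaki and Segawa~\cite{Y} joined the two evolutions by
\[ \mathcal{L}_p=p\mathcal{L}^{RW}+q\mathcal{L}^{QW},\qquad q=1-p \]
(see Section~\ref{sect:setting}). Let $X_t^{(p)}$ be the position at time $t$ of a walker who starts at the origin with the coin state $I_2/2$. Its distribution $\mu_t^{(p)}$ lives on $\Lambda_t=t+2\mathbb{Z}$.

For $p>0$, put $\tau=(1-q)/(1+q)$, $u_-=r\tau$ and $u_+=r/\tau$. Let $\av{\cdot}$ denote the average over $k\in[0,\pi)$. Then $u=u_+\sin^2k+u_-\cos^2k$ follows the arcsine law on $[u_-,u_+]$, and the associated normal variance mixture has the density
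\[ f_p(x)=\av{\frac{e^{-x^2/(2u)}}{\sqrt{2\pi u}}}. \]
The main theorem of \cite{Y} says that $X_t^{(p)}/\sqrt t$ converges weakly to this mixture when $p$ is fixed. That paper leaves two problems on small $p$ open: to treat $p=t^{-\alpha}$ with $0<\alpha<1$, and to interpret the limit for $p=\gamma/t$, including a protrusion observed at the origin.

We replace the weak limit by a local limit theorem which holds for all $p$ and $t$ at once, and we determine the order of its error. Throughout, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $|a|$ unless indicated otherwise.

\begin{theorem}[Main theorem]\label{thm:main}
For every $p\in(0,1]$ and every integer $t\ge1$,
\begin{align}
\sum_{x\in\Lambda_t}\left|\mu_t^{(p)}(x)-\frac{2}{\sqrt t}f_p\!\left(\frac{x}{\sqrt t}\right)\right|&\asymp\min\left\{1,\frac1{pt}\right\},\label{eq:TV}\\
\sup_{x\in\mathbb{R}}\left|P\!\left(\frac{X_t^{(p)}}{\sqrt t}\le x\right)-\int_{-\infty}^xf_p\right|&\asymp\min\left\{1,\frac1{pt}\right\}+\sqrt{\frac pt}\,\log\frac2p.\label{eq:Kol}
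\end{align}
\end{theorem}

So the mixture describes the walk asymptotically if and only if $pt\to\infty$, however slowly. The second theorem covers the remaining range. Let $V$ follow the Konno density~\cite{Konno}
\[ f_K(v)=\frac{|b|\,\boldsymbol{1}_{(-|a|,|a|)}(v)}{\pi(1-v^2)\sqrt{A-v^2}}. \]
Given $V$, let $\mathcal{N}$ be a Poisson process of rate $\gamma(1-V^2)/2$, and set
\[ Y_\gamma=V\int_0^1(-1)^{\mathcal{N}(s)}\,ds . \]

\begin{theorem}\label{thm:tel}
Let $t\ge2$, $0\le p\le t^{-2/3}$ and $\gamma=-t\log(1-p)$. Then
\[ \sup_{x\in\mathbb{R}}\left|P(X_t^{(p)}/t\le x)-P(Y_\gamma\le x)\right|\lesssim t^{-1/3}. \]
\end{theorem}

For $p\ge t^{-2/3}$, the right-hand side of (\ref{eq:Kol}) is $O(t^{-1/3})$. The two theorems therefore give the distribution function up to $O(t^{-1/3})$, uniformly in $p\in[0,1]$. The following corollaries answer the two problems above. Here $I_0$, $I_1$ and $K_0$ are the modified Bessel functions.

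\begin{corollary}\label{cor:K0}
If $p=p(t)\to0$ and $pt\to\infty$, then $\sqrt{p/(2rt)}\,X_t^{(p)}$ converges weakly to the law with the density
\[ \frac{1}{\pi\sqrt{2\pi}}\,e^{-x^2/4}K_0(x^2/4). \]
In particular, for $p=t^{-\alpha}$ with $0<\alpha<1$, the walk spreads on the scale $t^{(1+\alpha)/2}$, and the limit shape depends neither on $\alpha$ nor on the coin.
\end{corollary}

\begin{corollary}\label{cor:log}
If $pt\to\gamma\in[0,\infty)$, then $X_t^{(p)}/t$ converges weakly to $Y_\gamma$. As $x\to0$, the density of $Y_\gamma$ equals
\[ \frac{\gamma e^{-\gamma/2}}{2\pi\sqrt r}\left\{I_0(\gamma/2)+I_1(\gamma/2)\right\}\log\frac1{|x|}+O_\gamma(1). \]
\end{corollary}

Diffusive spreading under decoherence of the coin goes back to Brun, Carteret and Ambainis~\cite{BCA}. For a fixed noise strength, weak limits given by mixtures of normal distributions were obtained in \cite{AVWW,FFXY,Joye}, and \cite{AVWW} observes that the diffusion constant diverges as the noise disappears. Measurements of the \emph{position}, at a rate depending on the final time, are treated in \cite{CKSS}. Generating functions were applied to another decoherent walk in \cite{Zhang}. The telegraph process is due to Goldstein and Kac~\cite{Goldstein,Kac}, and its equation arises in \cite{Arnault} from a massless continuum limit of a noisy quantum walk, with a deterministic speed. Recently the interpolating walk was extended to finite graphs~\cite{HSSY}.

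The closest quantitative result that we know is due to Hinrichs and Mittenb\"uhler~\cite{HM}: at $p=0$, the Kolmogorov distance between $X_t^{(0)}/t$ and the Konno law has the exact order $t^{-1/3}$. Theorem~\ref{thm:tel} extends their upper bound, for our initial state, to $p>0$. Their lower bound shows that its exponent cannot be improved uniformly in $p$.

The plan of the paper is as follows. Section~\ref{sect:demo} derives the corollaries, and Section~\ref{sect:setting} defines the walk. Section~\ref{sect:proof} proves Theorem~\ref{thm:main}. Section~\ref{sect:summary} contains the summary and discussion, and Appendix~A proves Theorem~\ref{thm:tel}.

\section{Demonstrations in closed form}\label{sect:demo}
First we treat the regime $1/t\ll p\ll1$.

\begin{proof}[Proof of Corollary~\ref{cor:K0}]
By (\ref{eq:Kol}), we may replace $X_t^{(p)}$ by $\sqrt{tu}\,Z$, where $Z$ is standard normal and independent of $k$. Since $pu/(2r)\to\sin^2k$, the limit is $Z\sin k$. The substitution $1/\sin k=\cosh v$ gives its density:
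\[ \frac2\pi\int_0^{\pi/2}\frac{e^{-x^2/(2\sin^2k)}}{\sqrt{2\pi}\,\sin k}\,dk
=\frac{2e^{-x^2/4}}{\pi\sqrt{2\pi}}\int_0^\infty e^{-(x^2/4)\cosh 2v}\,dv. \]
The last integral is $K_0(x^2/4)/2$.
\end{proof}

Next we treat bounded $pt$. We recall two classical facts~\cite{Goldstein,Kac} on the telegraph process with speed $v$, reversal rate $\lambda$ and a symmetric initial direction. The Laplace transform in time of its characteristic function is
\begin{equation}\label{eq:GK}
\frac{\sigma+2\lambda}{\sigma^2+2\lambda\sigma+v^2\xi^2}.
\end{equation}
For $v=1$, its law at time $1$ has atoms of mass $e^{-\lambda}/2$ at $\pm1$, and on $(-1,1)$ it has the density
\begin{equation}\label{eq:teldens}
\varkappa_\lambda(x)=\frac{\lambda e^{-\lambda}}2\left\{I_0\bigl(\lambda\sqrt{1-x^2}\bigr)+\frac{I_1(\lambda\sqrt{1-x^2})}{\sqrt{1-x^2}}\right\}\le\varkappa_\lambda(0)\lesssim\sqrt\lambda .
\end{equation}

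\begin{proof}[Proof of Corollary~\ref{cor:log}]
The convergence follows from Theorem~\ref{thm:tel}, because the law of $Y_\gamma$ is continuous in $\gamma$. Conditioning on $|V|$ shows that the density of $Y_\gamma$ on $0<|x|<|a|$ is
\begin{equation}\label{eq:Ydens}
e^{-\gamma(1-x^2)/2}f_K(x)+2\int_{|x|}^{|a|}\varkappa_{\gamma(1-v^2)/2}(x/v)\,f_K(v)\,\frac{dv}{v}.
\end{equation}
For $|x|<v\le|a|/2$, the factor in front of $dv/v$ is $\varkappa_{\gamma/2}(0)f_K(0)+O_\gamma(v^2+x^2/v^2)$. The range $v>|a|/2$ contributes $O_\gamma(1)$. Since $f_K(0)=1/(\pi\sqrt r)$, the claim follows.
\end{proof}

The first term of (\ref{eq:Ydens}) is a damped Konno density. The second term produces the protrusion of \cite{Y}, which is thus a logarithmic singularity for every $\gamma>0$.

\section{Setting of interpolating walk}\label{sect:setting}
Let $P=\begin{bmatrix}a&b\\0&0\end{bmatrix}$ and $Q=\begin{bmatrix}0&0\\c&d\end{bmatrix}$. Following \cite{Y}, for $\rho:\mathbb{Z}^2\to M_2(\mathbb{C})$ we define
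\begin{multline*}
(\mathcal{L}_p\rho)(x,y)=P\rho(x+1,y+1)P^*+Q\rho(x-1,y-1)Q^*\\
+q\left\{P\rho(x+1,y-1)Q^*+Q\rho(x-1,y+1)P^*\right\}.
\end{multline*}
The cases $p=1$ and $p=0$ are $\mathcal{L}^{RW}$ and $\mathcal{L}^{QW}$. The initial state $\rho_0$ equals $I_2/2$ at $(0,0)$ and vanishes elsewhere. We put
\[ \mu_t(x)=\mu_t^{(p)}(x)=\operatorname{tr}[(\mathcal{L}_p^t\rho_0)(x,x)],\qquad \varphi_t(\xi)=\sum_x\mu_t(x)e^{i\xi x}. \]
We also use the notation
\[ N=pt,\quad W=\sqrt{t/p},\quad g=-\log q,\quad \Delta_\theta(z)=1-2z\cos\theta+z^2, \]
\[ m_t(x)=\frac2{\sqrt t}f_p\!\left(\frac x{\sqrt t}\right),\qquad \psi_t(\xi)=\av{e^{-tu\xi^2/2}}. \]
Since $p/2\le\tau\le p$, we have
\begin{equation}\label{eq:u}
u\asymp\frac{p^2+\sin^2k}{p},\qquad p\lesssim u\lesssim\frac1p .
\end{equation}
The letter $\eps$ denotes a positive constant which depends only on $|a|$ and may change from line to line. Constants with a subscript, such as $\eps_0$, stay fixed.

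\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}
Two difficulties arise as $p\to0$. The spectral gap closes, so the perturbation argument of \cite{Y} has to be made uniform. Moreover, the neglected eigenvalues leave an error $e^{-\eps N}$ in $\varphi_t$, which is too large to be summed over $t$ sites when $N$ grows slowly. We overcome the second difficulty with an exact formula.

\subsection{Fourier transform}
Define the $4\times4$ matrix $H=H(\xi,k)=H_1H_2$, with indices $0,1,2,3$, by
\begin{align*}
H_1&=\begin{bmatrix}\cos\xi&-i\sin\xi\\-i\sin\xi&\cos\xi\end{bmatrix}\oplus q\begin{bmatrix}\cos2k&-\sin2k\\ \sin2k&\cos2k\end{bmatrix},\\
H_2&=1\oplus\begin{bmatrix}A-B&2\sqrt{AB}\\-2\sqrt{AB}&A-B\end{bmatrix}\oplus1,
\end{align*}
and put $\varphi_t(\xi,k)=(H^t)_{00}$. With $z=e^s$, set
\[ \delta=\cosh s-\cos\xi,\qquad U=r\,\frac{\Delta_{2k}(qz)}{1-q^2z^2},\qquad E=U\delta-\sinh s. \]
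The values of $U$ and $E$ at $k=\pi/2$ are denoted by $U_+,E_+$, and those at $k=0$ by $U_-,E_-$. Thus $U_\pm=r\{(1+qz)/(1-qz)\}^{\pm1}$, $E=E_+\sin^2k+E_-\cos^2k$, and $U=u$ at $s=0$.

\begin{lemma}\label{lem:gf}
We have $\varphi_t(\xi)=\av{\varphi_t(\xi,k)}$ and
\begin{equation}\label{eq:det}
\begin{aligned}
\det(1-zH)&=A\Delta_\xi(z)\Delta_{2k}(qz)+B(1-z^2)(1-q^2z^2)\\
&=2Bz(1-q^2z^2)E .
\end{aligned}
\end{equation}
For $|z|<1$,
\begin{align}
\sum_{t\ge0}\{\varphi_t(\xi,k)-\cos t\xi\}z^t&=\frac{\sin^2\xi}{2\delta E},\label{eq:gfk}\\
K(z):=\sum_{t\ge0}\{\varphi_t(\xi)-\cos t\xi\}z^t&=\frac{\sin^2\xi}{2\delta\sqrt{E_+E_-}}
=\frac{2Bz^2\sin^2\xi}{\Delta_\xi(z)}\sqrt{\frac{1-q^2z^2}{D_+D_-}},\label{eq:gf}
\end{align}
where $D_\pm=A\Delta_\xi(z)(1\pm qz)+B(1-z^2)(1\mp qz)$. Here $\sqrt{E_+E_-}$ means $\delta(E_+/\delta)^{1/2}(E_-/\delta)^{1/2}$ with principal roots, and the last root in (\ref{eq:gf}) equals $1$ at $z=0$.
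\end{lemma}

\begin{proof}
On the transform $\hat\rho=\sum_{x,y}\rho(x,y)e^{i\xi(x+y)/2+ik(x-y)}$, the operator $\mathcal{L}_p$ acts by the entrywise product
\[ \hat\rho\mapsto\begin{bmatrix}e^{-i\xi}&qe^{-2ik}\\ qe^{2ik}&e^{i\xi}\end{bmatrix}\circ(C\hat\rho C^*). \]
Only even $x-y$ occur, so $\av{\cdot}$ selects the terms with $x=y$.

Write $C=\Theta_1C_0\Theta_2$ with diagonal unitaries $\Theta_1,\Theta_2$ and $C_0=\begin{bmatrix}|a|&|b|\\-|b|&|a|\end{bmatrix}$. In the variable $\Theta_2\hat\rho\Theta_2^*$, the map has the same form, with $C_0$ in place of $C$ and with $k$ shifted by a constant. This change affects neither the initial state, the trace nor $\av{\cdot}$. For the coin $C_0$, the matrix of the map in the Pauli basis $(I_2,\sigma_z,\sigma_x,\sigma_y)$ is $H$. This proves the first assertion.

We have $1-zH=(H_2^{-1}-zH_1)H_2$, and the first factor is tridiagonal. Abbreviate $\Delta=\Delta_\xi(z)$, $\Delta'=\Delta_{2k}(qz)$, $J=1-z^2$ and $J'=1-q^2z^2$. The determinant of this factor is
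\[ (A\Delta-BJ)(A\Delta'-BJ')+AB(\Delta+J)(\Delta'+J')=A\Delta\Delta'+BJJ', \]
and its $(0,0)$ cofactor is $A\Delta'(1-z\cos\xi)+BJ'(1+z\cos\xi)$. The cofactor divided by the determinant is $\sum_t\varphi_t(\xi,k)z^t$. We subtract $\sum_tz^t\cos t\xi=(1-z\cos\xi)/\Delta$ and use
\[ (1+z\cos\xi)\Delta-(1-z\cos\xi)J=2z^2\sin^2\xi \]
to obtain (\ref{eq:gfk}).

For $|z|<1$, the numbers $E_\pm/\delta=U_\pm+J/\Delta$ have positive real parts. For any such numbers $x,y$, we have $\av{(x\sin^2k+y\cos^2k)^{-1}}=x^{-1/2}y^{-1/2}$. Together with $D_\pm=2Bz(1\mp qz)E_\pm$, this gives (\ref{eq:gf}).
\end{proof}

\subsection{Uniform asymptotics of the eigenvalues of $H$}
In the rest of Section~\ref{sect:proof} we assume $p>0$. The loss of norm in one step was used in \cite{HSSY}. To obtain a gap we add the losses in two steps, as is customary in the theory of hypocoercivity~\cite{Villani}.

\begin{lemma}\label{lem:gap}
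There is $\eps_0>0$ such that, for all $p$, $k$ and $|\xi|\le\pi/2$, the matrix $H$ is a contraction and has at most one eigenvalue of modulus larger than $e^{-\eps_0p}$, counted with multiplicity. Such an eigenvalue has the form $e^{-s}$ with real $s\gtrsim u\xi^2$.
\end{lemma}

\begin{proof}
Let $w=Hv$. Since $H_2$ is unitary and $1-q^2\ge p$,
\begin{align*}
\|v\|^2-\|w\|^2&\ge p\,(|w_2|^2+|w_3|^2),\\
\|w\|^2-\|Hw\|^2&\ge p\,|(A-B)w_2-2\sqrt{AB}\,w_1|^2 .
\end{align*}
Because $AB\ne0$, the right-hand sides add up to at least $\eps p\,(|w_1|^2+|w_2|^2+|w_3|^2)$. On the hyperplane $(Hv)_0=0$ we therefore have $(1+\eps p)\|H^2v\|^2\le\|v\|^2$. So the two largest singular values of $H^2$ are at most $1$ and $(1+\eps p)^{-1/2}$. By Weyl's product inequality, the two eigenvalues of $H$ of largest modulus satisfy
\[ |\lambda_2|^4\le|\lambda_1\lambda_2|^2\le(1+\eps p)^{-1/2}. \]
This proves the first assertion, and we may take $\eps_0\le1/4$.

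The function $U/r$ is a quotient of products of factors $1-qe^{s+i\theta}$ with real $\theta$. Each factor has modulus at least $p$ at $s=0$. Hence
\begin{equation}\label{eq:U}
|U(s)|\asymp u,\qquad U(s)=u\{1+O(|s|/p)\}\qquad(s\in\mathbb{C},\ |s|\le p/4).
\end{equation}
The polynomial (\ref{eq:det}) is real, so an exceptional eigenvalue is $\pm e^{-s}$ with $0\le s<\eps_0p$. For the plus sign, $E(s)=0$ gives $\sinh s\gtrsim u\xi^2$. For the minus sign, we use the invariance of (\ref{eq:det}) under $(z,\xi,k)\mapsto(-z,\pi-\xi,k+\pi/2)$ and obtain $\sinh s\gtrsim u_-(1+\cos\xi)\gtrsim p$. This is impossible once $\eps_0$ is small enough.
\end{proof}

The right expansion parameter is $\eta=u\xi^2/p$.

\begin{lemma}\label{lem:exp}
There is $\eta_0>0$ such that, for $|\xi|\le\pi/2$,
\[ \varphi_t(\xi,k)=\boldsymbol{1}_{\{\eta\le\eta_0\}}\,\alpha\,e^{-ts_0}+O(e^{-\eps N}). \]
Here $s_0/p$ and $\alpha$ do not depend on $t$, and they are uniformly bounded holomorphic functions of $\eta$ on $|\eta|<2\eta_0$. They satisfy
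\begin{gather*}
s_0=\frac{u\xi^2}2+u\left(\frac{\alpha_2}2+\frac1{12}\right)\xi^4+O(p\eta^3),\qquad \alpha=1+\alpha_2\xi^2+O(\eta^2),\\
4\alpha_2=u^2+(\tau+\tau^{-1})u-2r-1=O(u/p).
\end{gather*}
\end{lemma}

\begin{proof}
Put $s=p\zeta$ and $\xi^2=p\eta/u$. By (\ref{eq:u}) and (\ref{eq:U}), the function
\[ \frac Ep=\frac{U(p\zeta)}u\left\{\frac up(\cosh p\zeta-1)+\eta\,\frac{1-\cos\xi}{\xi^2}\right\}-\frac{\sinh p\zeta}{p} \]
is holomorphic and uniformly bounded on $|\zeta|\le1/4$, $|\eta|\le1$. It equals $\eta/2-\zeta+O(|\zeta|^2+|\eta|^2)$. By Rouch\'e's theorem it has a simple zero $s_0/p=\eta/2+O(\eta^2)$, which is holomorphic in a disc independent of $p$ and $k$. We take $\eta_0$ so small that $|s_0|\le\eps_0p/4$ on $|\eta|<2\eta_0$.

Let $\Pi$ be the eigenprojection of $H$ for $e^{-s_0}$. The residue of (\ref{eq:gfk}) gives
\[ \alpha:=\Pi_{00}=\frac{\sin^2\xi}{2\delta\,(\cosh s-U'\delta-U\sinh s)}\bigg|_{s=s_0}, \]
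with $\alpha=1$ at $\xi=0$. This is $1+O(\eta)$, because $\xi^2$, $s_0^2/\xi^2$ and $E'(s_0)+1$ are all $O(\eta)$.

To find the coefficients, put $u_1=U'(0)$. Then $2u_1=(\tau+\tau^{-1})u-2r$, since both sides are affine in $\sin^2k$ and agree at $k=0,\pi/2$. From
\[ s_0=(u+u_1s_0)\left(\frac{\xi^2}2-\frac{\xi^4}{24}+\frac{s_0^2}2\right)+\cdots, \]
the coefficient of $\xi^4$ in $s_0$ is $u(3u^2+6u_1-1)/24$. The formula for $\alpha$ gives $\alpha_2=(u^2+2u_1-1)/4$. These are the stated coefficients, and Cauchy's estimates in $\eta$ bound the remainders.

It remains to bound the rest of the spectrum. Put $n=\lceil1/p\rceil$, so that $1\le np\le2$. Write $t=jn+l$ with $0\le l<n$, so that $j\ge N/2-1$. Since $H^n$ is a $4\times4$ contraction, Cramer's rule gives
\[ \|(\lambda-H^n)^{-1}\|\lesssim\operatorname{dist}(\lambda,\operatorname{spec}H^n)^{-4}\qquad(|\lambda|\le1). \]
If $\eta\le\eta_0$, the circle $|\lambda|=e^{-3\eps_0/4}$ separates $e^{-ns_0}\ge e^{-\eps_0/2}$ from the other eigenvalues of $H^n$, whose moduli are at most $e^{-\eps_0}$. Thus
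\[ H^t-e^{-ts_0}\Pi=\frac{H^l}{2\pi i}\oint\lambda^j(\lambda-H^n)^{-1}d\lambda=O(e^{-\eps N}). \]
If $\eta>\eta_0$, Lemma~\ref{lem:gap} puts the whole spectrum of $H^n$ in a fixed disc of radius less than $1$. The same argument, with a slightly larger circle, gives $H^t=O(e^{-\eps N})$.
\end{proof}

Put $y=\xi\sqrt{tu}$, so that $y^2=N\eta$. For $\eta\le\eta_0$, define
\[ R=\alpha e^{-ts_0}-e^{-y^2/2}=e^{-y^2/2}(e^h-1). \]
By Lemma~\ref{lem:exp}, $h=O((y^2+y^4)/N)$ and $\partial_yh=O((|y|+|y|^3)/N)$. After decreasing $\eta_0$, we also have $|h|\le1+y^2/4$. Since $\sqrt{tu}\lesssim W$, it follows that
\begin{equation}\label{eq:R}
|R|+W^{-1}|\partial_\xi R|\lesssim\frac{e^{-y^2/8}}N,\qquad \av{e^{-y^2/8}}\lesssim\frac1{1+W|\xi|}.
\end{equation}
The second bound uses $tu\ge rW^2\sin^2k$. For $\eta>\eta_0$ we have $e^{-y^2/2}\le e^{-\eps N}$. Consequently,
\begin{equation}\label{eq:crude}
|\varphi_t(\xi)-\psi_t(\xi)|\lesssim\frac1{N(1+W|\xi|)}+e^{-\eps N}\qquad(|\xi|\le\pi/2).
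\end{equation}

\subsection{Contribution of the high frequencies}
We now refine the term $e^{-\eps N}$ of (\ref{eq:crude}) for $\xi\gg p$. Its main part is a ballistic wave, whose contribution to the central sites is small.

\begin{lemma}\label{lem:high}
There is $M\ge1$ such that, for $N\ge1$ and $Mp\le\xi\le\pi/2$,
\[ \varphi_t(\xi)-\psi_t(\xi)=2\operatorname{Re}J_1(\xi)+O\left(\frac1{NW\xi}+\frac{e^{-\eps N}}{\sqrt t}\right), \]
where $J_1$ satisfies
\begin{equation}\label{eq:osc}
\left|\int_{Mp}^{\pi/2}e^{i\xi x}J_1(\xi)\,d\xi\right|\lesssim\frac{e^{-\eps N}}t\qquad(|x|\le|a|t/4).
\end{equation}
\end{lemma}

\begin{proof}
We take $M$ large, so that $p$ and $p/\xi$ are small and $g\asymp p$.

\smallskip\noindent{\bf Step 1: the branch points.}
Define $\theta_1,\theta_2\in(0,\pi)$ by $\cos\theta_1=A\cos\xi+B$ and $\cos\theta_2=A\cos\xi-B$. Then $\sin(\theta_1/2)=|a|\sin(\xi/2)$, and
\[ |a|/\sqrt2\le\theta_1'(\xi)\le|a|,\qquad\theta_1\asymp\xi-\theta_1\asymp\xi,\qquad\theta_2-\xi\asymp\pi-\theta_2\asymp1. \]
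With $L=A\Delta_\xi(z)-B(1-z^2)$, we have
\[ D_+=(1+z)\Delta_{\theta_1}(z)-pzL,\qquad D_-=(1-z)\Delta_{\theta_2}(z)+pzL. \]
Take circles of radius $M_0p$ around the zeros of the first terms, where $1\ll M_0\ll M$. On the circles around $e^{\pm i\theta_1}$, the first term has modulus $\gtrsim M_0p\xi$ and the second is $O(p\xi)$. On the other circles, the corresponding bounds are $M_0p$ and $O(p)$. By Rouch\'e's theorem,
\begin{itemize}
\item $D_+$ has zeros $z_1,\bar z_1,z_3$ within $O(p)$ of $e^{i\theta_1},e^{-i\theta_1},-1$;
\item $D_-$ has zeros $z_2,\bar z_2,z_0$ within $O(p)$ of $e^{i\theta_2},e^{-i\theta_2},1$.
\end{itemize}
The same localization holds when $\xi$ moves in a complex disc of radius $\eps\xi$. By Cauchy's estimates, all six zeros have bounded $\xi$-derivatives. Writing $z_1=e^{i\omega(\xi)}$, we also get $\omega'=\theta_1'+O(p/\xi)$ and $\omega''=\theta_1''+O(p/\xi^2)$. Hence
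\begin{equation}\label{eq:omega}
\operatorname{Re}\omega'\ge|a|/2,\qquad|\omega''|\lesssim1/\xi .
\end{equation}
Sign changes of $D_-$ and $D_+$ show that $z_0\in(1,1/q)$ and $z_3\in(-1/q,-1)$. The polynomials $D_+$ and $D_-$ divide $\det(1-zH)$ at $k=\pi/2$ and $k=0$, respectively. Lemma~\ref{lem:gap} therefore gives $|z_1|,|z_2|,|z_3|\ge e^{\eps_0p}$.

\smallskip\noindent{\bf Step 2: deformation of the contour.}
Write the last root in (\ref{eq:gf}) as
\[ (1-qz)^{1/2}(1+qz)^{1/2}\prod_\zeta(1-z/\zeta)^{-1/2}, \]
where $\zeta$ runs over the six zeros and all roots are principal. This continues $\sum_t\varphi_t(\xi)z^t$ to the complement of six cuts: the segments $[z_0,1/q]$ and $[-1/q,z_3]$, and the outward radial rays from $z_1,\bar z_1,z_2,\bar z_2$. The apparent poles $e^{\pm i\xi}$ are removable, since $\varphi_t(\xi)$ decays exponentially in $t$ by Lemma~\ref{lem:exp}. The continuation is $O(1/z)$ at infinity. By Cauchy's formula, $\varphi_t(\xi)$ is the sum over $\zeta$ of
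\begin{equation}\label{eq:cut}
\frac{\zeta^{-t}}\pi\int\frac{e^{-tv}\kappa_\zeta(v,\xi)}{\sqrt{e^v-1}}\,dv,\qquad\kappa_\zeta=\left[(1-z/\zeta)^{1/2}K(z)\right]_{z=\zeta e^v},
\end{equation}
where $v\ge0$ parametrizes the cut starting at $\zeta$.

We estimate $\kappa_\zeta$ with the inequality $|1-\varrho e^{i\theta}|\gtrsim\varrho|\theta|$, valid for $\varrho>0$ and $|\theta|\le\pi$. For $\zeta=z_2,\bar z_2,z_3$, all the other zeros and $e^{\pm i\xi}$ lie at angular distance $\gtrsim1$ from $\zeta$. So $\kappa_\zeta=O(1)$, and these three terms are $O(t^{-1/2}e^{-\eps_0N})$.

\smallskip\noindent{\bf Step 3: the rays from $z_1$ and $\bar z_1$.}
Let $J_1=e^{-it\omega}G(\xi)$ be the term (\ref{eq:cut}) for $\zeta=z_1$. The term for $\bar z_1$ is its complex conjugate. On the ray from $z_1$,
\[ \frac{z^2\sin^2\xi}{\Delta_\xi(z)}=O(1),\qquad\frac{1-qz}{1-z/z_0}=1+O(p/\xi),\qquad|1-z/\bar z_1|\gtrsim\xi, \]
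and the product of the remaining factors is bounded. Thus $|\kappa_{z_1}|\lesssim\xi^{-1/2}$. At fixed $v$, every factor has logarithmic $\xi$-derivative $O(1/\xi)$, since the angular distances are $\gtrsim\xi$ and the zeros have bounded derivatives. Hence
\[ |G|+\xi|G'|\lesssim(t\xi)^{-1/2}. \]
For $|x|\le|a|t/4$, the phase $\Phi=x\xi-t\omega$ satisfies $|\Phi'|\gtrsim t$ and $|\Phi''|\lesssim t/\xi$ by (\ref{eq:omega}), and $|e^{i\Phi}|\le e^{-\eps_0N}$. One integration by parts bounds the integral in (\ref{eq:osc}) by a constant times
\[ \frac{e^{-\eps_0N}}t\left\{(tp)^{-1/2}+\int_p^\infty t^{-1/2}\xi^{-3/2}d\xi\right\}\lesssim\frac{e^{-\eps_0N}}t . \]

\smallskip\noindent{\bf Step 4: the segment $[z_0,1/q]$.}
Put $z_0=e^{s_*}$ and $s_\pm=u_\pm\xi^2/2$. The remaining term is
\[ J_0=\frac1\pi\int_{s_*}^ge^{-ts}\,\frac{\sin^2\xi}{2\delta\sqrt{E_+|E_-|}}\,ds . \]
On $0\le s\le g$ we have $U_-=r\tanh\frac{g-s}2$, $U_+=r^2/U_-$ and $\delta\asymp\xi^2$. It follows that $E_-'\le-1/2$ and $E_-'=-1+O(\xi^2)$. Since $E_-(0)=u_-(1-\cos\xi)$, we get
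\[ s_*\asymp p\xi^2,\qquad s_*=s_-\{1+O(\xi^2)\}. \]
For $s_*\le s\le g$, the quantities $\xi^2$, $s^2/\xi^2$ and $1-u_+/U_+$ are all $O(s/p)$. Also $\sinh s/(U_+\delta)\lesssim M^{-2}s/p$. Therefore
\[ \frac{\sin^2\xi}{2\delta\sqrt{E_+|E_-|}}=\frac{1+O(s/p)}{\sqrt{s_+(s-s_*)}}. \]
We may extend the integral to $s=\infty$ within the same error, because $s/p\ge1$ for $s>g$. This gives
\[ J_0=\frac{e^{-ts_*}\{1+O(\xi^2+1/N)\}}{\sqrt{\pi ts_+}}=\frac{e^{-ts_-}+O(1/N)}{\sqrt{\pi ts_+}}, \]
where we used $(\xi^2+N\xi^4)e^{-\eps N\xi^2}\lesssim1/N$.

On the other hand, $\psi_t(\xi)=e^{-ts_-}e^{-\nu}I_0(\nu)$ with $\nu=ts_+(1-\tau^2)/2\gtrsim N$. We have $e^{-\nu}I_0(\nu)=(2\pi\nu)^{-1/2}\{1+O(1/\nu)\}$ and $\tau\le\xi$, so $\psi_t$ has the same asymptotic form as $J_0$. Since $ts_+\asymp W^2\xi^2$, we conclude that $J_0-\psi_t=O(1/(NW\xi))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
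\begin{proof}
We begin with some properties of $m_t$. By (\ref{eq:u}),
\begin{equation}\label{eq:m0}
m_t(0)\asymp\sqrt{p/t}\,\log(2/p)\lesssim1 .
\end{equation}
Since $f_p$ is even and decreasing on $[0,\infty)$,
\begin{equation}\label{eq:riemann}
\sup_x\Bigl|\sum_{x'\in\Lambda_t,\;x'\le x}m_t(x')-\int_{-\infty}^{x/\sqrt t}f_p\Bigr|\lesssim m_t(0).
\end{equation}
Suppose $N\ge1$. From $u\gtrsim p$ and (\ref{eq:R}), we have $\psi_t(\xi)\lesssim e^{-\eps N\xi^2}/(1+W|\xi|)$ for all real $\xi$. Poisson summation then gives, for $|\xi|\le\pi/2$,
\begin{equation}\label{eq:poisson}
\sum_{x\in\Lambda_t}m_t(x)e^{i\xi x}=\sum_{j\in\mathbb{Z}}(-1)^{jt}\psi_t(\xi+\pi j)=\psi_t(\xi)+O(e^{-\eps N}/W).
\end{equation}

\smallskip\noindent{\bf Upper bounds.}
For $N<1$ they follow from (\ref{eq:m0}) and (\ref{eq:riemann}), so let $N\ge1$. For a function $F$ on $[-\pi/2,\pi/2]$, write
\[ \check F(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-i\xi x}F(\xi)\,d\xi\qquad(x\in\Lambda_t). \]
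Parseval's identity reads $\sum_x|\check F(x)|^2=\|F\|_2^2/\pi$. By (\ref{eq:poisson}),
\[ \mu_t(x)-m_t(x)=\check\varphi_t(x)-\check\psi_t(x)+O(e^{-\eps N}/W). \]

Choose $\eps_1\le1/2$ so that $|\xi|\le2\eps_1p$ implies $\eta\le\eta_0$ for all $k$. Let $\chi$ be a smooth cutoff supported in this interval, equal to $1$ on $|\xi|\le\eps_1p$, with $|\chi'|\lesssim1/p\le W$. We split the even function $\varphi_t-\psi_t$ as $F_1+F_2+F_3$, where
\[ F_1=\chi\av{R},\qquad F_2=2\operatorname{Re}J_1(|\xi|)\,\boldsymbol{1}_{\{Mp\le|\xi|\le\pi/2\}} \]
and $F_3$ is the rest. If $Mp>\pi/2$, then $F_2=0$.

By (\ref{eq:R}), $W\|F_1\|_2+\|F_1'\|_2\lesssim\sqrt W/N$. The Cauchy--Schwarz inequality with the weight $W^2+x^2$ yields
\[ \sum_x|\check F_1(x)|\lesssim W^{-1/2}\left(W\|F_1\|_2+\|F_1'\|_2\right)\lesssim1/N . \]
Let $\Lambda'=\{x\in\Lambda_t:|x|\le|a|t/4\}$. By (\ref{eq:osc}), $\sum_{\Lambda'}|\check F_2|\lesssim e^{-\eps N}$.

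On $|\xi|\le\eps_1p$ we have $F_3=O(e^{-\eps N})$ by Lemma~\ref{lem:exp}. On $\eps_1p\le|\xi|\le Mp$ we have $F_3=O(N^{-3/2})$ by (\ref{eq:R}), (\ref{eq:crude}) and $Wp=\sqrt N$. Using Lemma~\ref{lem:high} elsewhere, we find
\[ \|F_3\|_2^2\lesssim\frac p{N^3}+\frac1{N^2W^2p}+\frac{e^{-\eps N}}t\lesssim\frac1{N^2t}. \]
Hence $\sum_{\Lambda'}|\check F_3|\lesssim\sqrt t\,\|F_3\|_2\lesssim1/N$. Since $t/W=\sqrt N$, we have proved
\[ \sum_{\Lambda'}|\mu_t-m_t|\lesssim1/N . \]

The sites outside $\Lambda'$ are controlled by positivity. All the variances $tu$ satisfy $1\lesssim tu\lesssim t^2/N$, so the mass of $m_t$ outside $\Lambda'$ is $O(e^{-\eps N})$. By (\ref{eq:poisson}), its total mass is $1+O(e^{-\eps N})$. Thus $\mu_t(\Lambda')=1-O(1/N)$, and the probability $\mu_t$ has mass $O(1/N)$ outside $\Lambda'$. This proves the upper bound in (\ref{eq:TV}). The upper bound in (\ref{eq:Kol}) follows from it by (\ref{eq:m0}) and (\ref{eq:riemann}).

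\smallskip\noindent{\bf Lower bounds.}
Put
\begin{align*}
w&=\tau u=r(\sin^2k+\tau^2\cos^2k),\\
\beta&=4\tau^2\alpha_2=w^2+(1+\tau^2)w-(2r+1)\tau^2.
\end{align*}
Take $\xi=v\sqrt{2\tau/t}$ with $0\le v\le1$, so that $\eta=O(1/N)$. For large $N$, Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:edge}
\varphi_t(\xi)-\psi_t(\xi)=\frac{h_\tau(v)}{2\tau t}+O(N^{-2}),
\end{equation}
where
\[ h_\tau(v)=\av{e^{-wv^2}\left\{\beta v^2-w\left(\beta+\tfrac23\tau^2\right)v^4\right\}}
=\av{\beta}v^2-\av{2w\beta+\tfrac23\tau^2w}v^4+\cdots. \]
We claim that $h_\tau\not\equiv0$ for every $\tau\in[0,1]$. This is clear if $\av\beta\ne0$. If $\av\beta=0$, then $\tau>0$. Moreover $\av{w\beta}\ge\av w\av\beta=0$, because $\beta$ is increasing in $w\ge0$. The coefficient of $v^4$ is then negative, which proves the claim.

The function $h_\tau(v)$ is jointly continuous. By compactness, there are finitely many smooth functions $\chi_j$ supported in $(0,1)$ such that $\max_j|\int\chi_jh_\tau\,dv|\gtrsim1$ for all $\tau\in[0,1]$. Consider the test functions
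\[ x\mapsto\int\chi_j(v)\,e^{ixv\sqrt{2\tau/t}}\,dv . \]
They are dilations of fixed Schwartz functions, so their supremum norms and total variations are $O(1)$. Let $N\ge N_0$ with $N_0$ large. By (\ref{eq:edge}), the expectations of one of them at $X_t^{(p)}$ and at $\sqrt{tu}\,Z$ differ by $\gtrsim1/N$. By (\ref{eq:poisson}), the same holds for its sums against $\mu_t$ and $m_t$. Hence the left-hand sides of (\ref{eq:TV}) and (\ref{eq:Kol}) are both $\gtrsim1/N$.

If $N<N_0$, then $tu\ge rt^2\sin^2k/N_0$, and so
\[ \sum_{x\in\Lambda_t,\;x\ge t+2}m_t(x)\ge P(\sqrt{tu}\,Z\ge t+2)\gtrsim1 . \]
Since $|X_t^{(p)}|\le t$, both left-hand sides are $\gtrsim1$ in this case.

Finally, the distribution function of $X_t^{(p)}$ is constant on $[0,1)$. So the left-hand side of (\ref{eq:Kol}) is at least $\frac12P(0<\sqrt{tu}\,Z<1)$. For $N\ge1$ this is $\gtrsim m_t(0)$, because $tu\gtrsim1$. In view of (\ref{eq:m0}), the proof is complete.
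\end{proof}

\section{Summary and discussion}\label{sect:summary}
We determined, up to constant factors, the error of the normal variance mixture with the arcsine law for all $p$ and $t$, and we identified the law which replaces it when $pt$ stays bounded. The limits are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
regime&scale&limit\\ \hline
$pt\to0$&$t$&Konno law\\
$pt\to\gamma\in(0,\infty)$&$t$&telegraph mixture (\ref{eq:Ydens})\\
$pt\to\infty$, $p\to0$&$\sqrt{t/p}$&$K_0$ law of Corollary~\ref{cor:K0}\\
$p\to p_0>0$&$\sqrt t$&mixture $f_{p_0}$ of \cite{Y}\\ \hline
\end{tabular}
\end{center}

\begin{remark}
By (\ref{eq:GK}), the characteristic function of $Y_\gamma$ is the expectation of
\[ e^{-\lambda}\{\cosh\Omega+(\lambda/\Omega)\sinh\Omega\},\qquad\lambda=\gamma(1-V^2)/2,\quad\Omega^2=\lambda^2-V^2\xi^2 . \]
The exponents $-\lambda\pm\Omega$, and a $2\times2$ matrix equivalent to the Fourier-transformed telegraph generator, already appear in Proposition~3 of \cite{Y} and its proof. The arXiv version prints $\Omega/\lambda$ in place of $\lambda/\Omega$. It is the form above that returns the Konno law as $\gamma\to0$.
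\end{remark}

\begin{remark}
Conjugation by $\operatorname{diag}(-1,1,1,1)$ turns $H(\xi,k)$ into $H(-\xi,k)$, so $(H^t)_{0j}$ is odd in $\xi$ for $j\neq0$. For any initial coin state at the origin, the symmetrized position distribution therefore equals $\mu_t^{(p)}$, and both theorems apply to it.
\end{remark}

We do not claim that the rate in Theorem~\ref{thm:tel} is exact for each $p>0$. Our proof also uses the explicit formula (\ref{eq:gf}), so larger coins and higher-dimensional lattices would need a substitute for Lemma~\ref{lem:high}.

\appendix
\def\thesection{Appendix \Alph{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Proof of Theorem~\ref{thm:tel}}
\begin{proof}
We may assume that $t$ is large. Note that $g=\gamma/t\lesssim t^{-2/3}$. Let $\tilde\varphi_t$ be the characteristic function of $tY_\gamma$, and put $T=\eps_2t^{-1/3}$ with a small constant $\eps_2$. The smoothing inequality \cite[Chapter~V, Theorem~1]{Petrov} bounds the Kolmogorov distance by an absolute constant times
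\begin{equation}\label{eq:smooth}
\int_0^T\frac{|\varphi_t(\xi)-\tilde\varphi_t(\xi)|}\xi\,d\xi+\sup_xP\left(x\le Y_\gamma\le x+\frac1{tT}\right).
\end{equation}
We estimate this in three steps.

\smallskip\noindent{\bf Step 1: two integral representations.}
A change of variables shows that $V^2$ has the law of $r\sin^2k/(1+r\sin^2k)$ with $k$ uniform. With this value of $v^2$ and with $2\lambda=g(1-v^2)$, the expression (\ref{eq:GK}) becomes
\[ \frac\sigma{\sigma^2+\xi^2}+\frac{\xi^2}{2\tilde\delta\,(\tilde E_+\sin^2k+\tilde E_-\cos^2k)}, \]
where
\[ \tilde\delta=\frac{\sigma^2+\xi^2}2,\qquad\tilde E_+=\frac{2r\tilde\delta}{\sigma+g}+\sigma,\qquad\tilde E_-=\sigma . \]
For $\operatorname{Re}\sigma>0$, the numbers $\tilde E_\pm/\tilde\delta$ have positive real parts. So the second term averages to $\tilde K=\xi^2/\bigl(2\tilde\delta\sqrt{\tilde E_+\tilde E_-}\bigr)$, with the branch convention of Lemma~\ref{lem:gf}. Put $\sigma=1/t+i\theta$. Laplace inversion and Cauchy's formula give
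\[ \tilde\varphi_t-\cos t\xi=\int_{-\infty}^\infty e^{t\sigma}\tilde K\,\frac{d\theta}{2\pi},\qquad
\varphi_t-\cos t\xi=\int_{-\pi}^\pi e^{t\sigma}K(e^{-\sigma})\,\frac{d\theta}{2\pi}. \]
At $z=e^{-\sigma}$, the quantities in (\ref{eq:gf}) are $\delta=2\sinh\frac{\sigma+i\xi}2\sinh\frac{\sigma-i\xi}2$ and
\[ E_+=r\delta\coth\frac{\sigma+g}2+\sinh\sigma,\qquad E_-=r\delta\tanh\frac{\sigma+g}2+\sinh\sigma . \]

\smallskip\noindent{\bf Step 2: comparison for $0<\xi\le T$.}
Put $S=\sigma^2+A\xi^2$ and $\ell=\min_\pm|\sigma\pm i|a|\xi|\ge1/t$. Then $|S|\asymp\ell(|\sigma|+\xi)$. Since $\tilde E_+=(S/B+g\sigma)/(\sigma+g)$ and $\operatorname{Re}(S/\sigma)>0$, we have
\begin{equation}\label{eq:Kt}
|\tilde E_+|\asymp\frac{|S|+g|\sigma|}{|\sigma|+g},\qquad|\tilde K|\lesssim\frac{\xi^2}{|\tilde\delta|}\left(\frac1{\sqrt{|S|}}+\frac1{|\sigma|}\right).
\end{equation}
The five points $0,\pm i|a|\xi,\pm i\xi$ are at mutual distances $\gtrsim\xi$. Hence $|\tilde K|$ is at most a constant divided by the distance from $\sigma$ to this set, and $\int_{-1}^1|\tilde K|\,d\theta\lesssim\log t$.

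Fix a small constant $\theta_0$. The range $|\theta|>\theta_0$ contributes $O(\xi^2)$ to each of the two integrals of Step~1. For $\tilde K$, this follows from $|\tilde K|\lesssim\xi^2/|\sigma|^3$. For $K$, note that
\[ D_+D_-\to(1-z)^3(1+z)\{1-2(A-B)z+z^2\}\qquad(p,\xi\to0). \]
The three zeros away from $1$ stay separated, so $|D_+D_-|^{-1/2}$ has a bounded integral over this range.

For $|\theta|\le\theta_0$, put $m=|\sigma|+\xi+g$. Taylor expansion gives $\delta/\tilde\delta=1+O(m^2)$, $\sin^2\xi/\xi^2=1+O(m^2)$ and
\[ \frac{E_-}{\tilde E_-}=1+O\left(m^2+\frac{g|\tilde\delta|}{|\sigma|}\right),\qquad
|E_+-\tilde E_+|\lesssim m^2\left(\frac{|\tilde\delta|}{|\sigma|+g}+|\sigma|\right). \]
By (\ref{eq:Kt}), the last bound implies $E_+/\tilde E_+=1+O(m^2+m^2\xi^2/|S|)$.

Let $\mathcal{A}$ be the set of $\theta$ where $\ell\le\xi\min\{|a|,1-|a|\}/2$. Outside $\mathcal{A}$ we have $|S|\gtrsim\xi^2$. On $\mathcal{A}$ we have $|\sigma|\asymp\xi$, $|\tilde\delta|\asymp\xi^2$, $|S|\asymp\ell\xi$ and $|\tilde K|\lesssim(\ell\xi)^{-1/2}$. Thus all the relative errors are $O(\varrho)$, where
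\[ \varrho=m^2+(\xi+g)^2\,\frac\xi\ell\,\boldsymbol{1}_{\mathcal{A}}+\frac{g|\tilde\delta|}{|\sigma|}. \]
Since $\ell,|\sigma|\ge1/t$, the quantity $\varrho$ is uniformly small when $\theta_0,\eps_2$ are small and $t$ is large. All square roots are taken in the right half-plane, so $|K-\tilde K|\lesssim\varrho|\tilde K|$.

We integrate the three terms of $\varrho|\tilde K|$ over $|\theta|\le\theta_0$, using (\ref{eq:Kt}).
\begin{itemize}
\item Since $m^2\lesssim|\tilde\delta|+(\xi+g)^2$, the first gives $O((\xi+g)^2\log t)$.
\item Since $\int\ell^{-3/2}d\theta\lesssim\sqrt t$, the second gives $O((\xi+g)^2\sqrt{t\xi})$.
\item Since $\int(\ell^{-2}+|\sigma|^{-2})\,d\theta\lesssim t$, the third gives $O(gt\xi^2)$.
\end{itemize}
As $|e^{t\sigma}|=e$, we conclude that
\begin{equation}\label{eq:diff}
|\varphi_t(\xi)-\tilde\varphi_t(\xi)|\lesssim(\xi+g)^2\left(\log t+\sqrt{t\xi}\right)+gt\xi^2 .
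\end{equation}

\smallskip\noindent{\bf Step 3: conclusion.}
Both $X_t^{(p)}$ and $tY_\gamma$ are bounded by $t$ in modulus, so $|\varphi_t-\tilde\varphi_t|\le2t\xi$. We use this for $\xi\le t^{-2}$ and (\ref{eq:diff}) for $t^{-2}<\xi\le T$. The integral in (\ref{eq:smooth}) is then at most a constant times
\[ t^{-1}+T^2\log^2t+t^{1/2}T^{5/2}+gtT^2\lesssim t^{-1/3}. \]

The interval in the second term of (\ref{eq:smooth}) has length $\asymp t^{-2/3}$. The atoms of the telegraph law contribute at most the Konno measure of this interval. That measure is $O(t^{-1/3})$, because $f_K$ has inverse square root singularities. By (\ref{eq:teldens}) and $\gamma\lesssim t^{1/3}$, the continuous part contributes at most a constant times
\[ \int\min\left\{1,\frac{\sqrt\gamma\,t^{-2/3}}{|v|}\right\}f_K(v)\,dv\lesssim t^{-1/2}\log t . \]
Hence (\ref{eq:smooth}) is $O(t^{-1/3})$.
\end{proof}

\end{document}
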